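\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Qpb}{\breve{\mathbb{Q}}_p}
\newcommand{\Qpbbar}{\overline{\breve{\mathbb{Q}}}_p}
\newcommand{\Cbar}{\overline{C}_0}
\newcommand{\Let}{\mathcal{L}_{\mathrm{\acute{e}t}}}
\newcommand{\LdR}{\mathcal{L}_{\mathrm{dR}}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
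\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\begin{document}

\title[Complex multiplication and the Hodge--Tate filtration]
{Complex multiplication and the stabilizer of the Hodge--Tate filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe and Klevdal proved that a basic admissible pair has complex
multiplication exactly when its \'etale and de Rham lattices both come from
filtrations over a $p$-adic field. We give a short proof that constructs the
complex multiplication directly, from one sufficiently general endomorphism
preserving the Hodge--Tate filtration. The only Galois-theoretic input is
Tate's theorem that distinct Tate twists of $C$ are not isomorphic. A second
application of that theorem shows that the hypothesis on the de Rham lattice
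can be weakened to algebraicity of the Hodge--Tate filtration, with no
minuscule assumption. It also proves, over $p$-adic fields, a conjecture of
Howe on de Rham representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An abelian variety over $\overline{\mathbb{Q}}$ has complex multiplication
(CM) if and only if its Hodge filtration is algebraic with respect to singular
cohomology. This is due to Schneider \cite{schneider} in dimension one, and to
Cohen \cite{cohen} and Shiga and Wolfart \cite{shiga-wolfart} in general.
There is a local version of the question, in which number fields become
$p$-adic fields and the Hodge filtration becomes the Hodge--Tate filtration.
Howe \cite{howe} answered it for one-dimensional $p$-divisible groups. Howe and
Klevdal \cite{HK} then treated all basic admissible pairs, measuring
algebraicity by a lattice that refines the filtration. The purpose of this
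paper is to deduce their theorem from an elementary property of Hodge--Tate
representations, and to show that the filtration alone suffices.

\subsection{Transcendence results}

Let $C/\Qp$ be a complete algebraically closed non-archimedean field with
residue field $\kappa$, and let $\Cbar$ be the algebraic closure in $C$ of
$C_0=W(\kappa)[1/p]$. An admissible pair $M$ over $C$ consists of an
isocrystal $W$ over $\Qpb$ and a suitable $B_\dR^+$-lattice
$\Let\subseteq W\otimes B_\dR$. Its \'etale realization is a $\Qp$-vector
space $V$, which carries a de Rham lattice $\LdR\subseteq V\otimes B_\dR$ and
a Hodge--Tate filtration on $V\otimes C$. A lattice is \emph{$L$-analytic} if
it comes from a filtration defined over $L$, and $M$ is called $L$-analytic if
$\Let$ is. The pair is \emph{basic} if it is a direct sum of pairs with
isoclinic isocrystals, and it has \emph{CM} if its Tannakian group is a torus.
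These definitions are those of \cite{HK}; we recall them in
\S\ref{ss.lattices} and \S\ref{ss.definitions}.

\begin{maintheorem}\label{main.pairs}
For a basic admissible pair $M$ over $C$, the following are equivalent.
\begin{enumerate}
\item $M$ has CM.
\item $M$ is $\Qpbbar$-analytic and its de Rham lattice is $\Qpbar$-analytic.
\item $M$ and its de Rham lattice are both $\Cbar$-analytic.
\item $M$ is $\Cbar$-analytic and its Hodge--Tate filtration is defined over
$\Cbar$.
\end{enumerate}
\end{maintheorem}

The equivalence of (1), (2) and (3) is \cite[Theorem B]{HK}, the main theorem
of that paper. The implication (4)$\Rightarrow$(1) is obtained there in the
minuscule case, and \cite[\S6.3]{HK} suggests that it may fail otherwise. We
know of no earlier proof in general.

The same arguments give a statement with no hypothesis on slopes or reduction.

\begin{maintheorem}\label{main.de-rham}
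Let $K$ be a $p$-adic field, let $C=\overline{K}^\wedge$, and let $V$ be a
de Rham representation of $\Gal(\overline K/K)$. If the Hodge--Tate filtration
of $V$ is defined over $\overline K$, then the lattice
$D_\dR(V)\otimes_K B_\dR^+\subseteq V\otimes B_\dR$ is preserved by a
commutative semisimple subalgebra of $\End_{\Qp}(V)$ of dimension $\dim V$.
\end{maintheorem}

This is the conjecture of \cite[\S4]{howe}, for discretely valued fields with
perfect residue field and with CM defined, as it is there, by endomorphisms.

\subsection{The stabilizer of the filtration}

Everything rests on the algebra $R\subseteq\End_{\Qp}(V)$ of endomorphisms
preserving the Hodge--Tate filtration. If the filtration is algebraic, then $R$
contains the image of an open subgroup of the Galois group, so it is a Galois
module under \emph{left multiplication}. Tate's theorem then puts the
projectors of the Hodge--Tate decomposition in $R\otimes C$. Hence a general
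$r\in R$ has no eigenvalue in common on two different graded pieces, and $R$
contains the entire commutant of the semisimple part of $r$. The complex
multiplication lies in this commutant. Since $R$ visibly preserves an analytic
de Rham lattice, this proves (3)$\Rightarrow$(1).

For (4)$\Rightarrow$(1) we also view $R$ as a Galois module under
\emph{conjugation}. Its weights are then non-negative, and this forces $R$ to
preserve the de Rham lattice.

\subsection{Related work}

The proof in \cite[\S6.2]{HK} works with the Tannakian group $G$ and has three
steps. First, the Galois image is Zariski dense in $G$, because the crystalline
realization is fully faithful with image stable under subobjects
\cite[\S5.5]{HK}. Second, the Galois image is central, so that $G$ is
commutative. Third, a unipotent factor is excluded by a vanishing result for
extensions, derived there from \cite[Theorem D]{HK}.
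Proposition~\ref{prop.cartan} below replaces all three steps. We never compare
the Galois image with $G$, nor recover $M$ or its endomorphisms from Galois
invariants, and the algebra we construct is semisimple from the outset.

Several ingredients are borrowed. The observation that Galois preserves an
algebraic Hodge--Tate filtration \emph{linearly}, and the use of the stabilizer
$R$, come from \cite[\S3]{howe}. In that setting $R$ is a field, and one
concludes by the full faithfulness theorems of Tate and of Scholze and Weinstein
for $p$-divisible groups. That the projectors lie in $R\otimes C$ is an
elementary shadow of a theorem of Sen \cite{sen}; see also Serre \cite{serre},
who treats algebraicity of the Hodge--Tate \emph{grading}. The description of CM
by endomorphism algebras is due to Ansch\"utz \cite{anschutz}. The lemmas of
\S\ref{s.pairs} and the implication (1)$\Rightarrow$(2) are known in substance
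\cite{anschutz,FF,HK}, and we include proofs. For a generalization of
\cite[Theorem B]{HK} to families see \cite{HK2}, and for an analog in equal
characteristic see \cite{cheng-howe}.

\subsection{Outline}

In \S\ref{s.preliminaries} we state the results of Tate and of Fargues and
Fontaine that we use. The two arguments about $R$ are in
\S\ref{s.filtrations}. In \S\ref{s.pairs} we relate them to admissible pairs,
and in \S\ref{s.transcendence} we deduce the theorems. A reader who wants only
\cite[Theorem B]{HK} can skip Proposition~\ref{prop.no-poles}.

\subsection{Notation}

A $p$-adic field is a complete discretely valued extension of $\Qp$ with
perfect residue field. Vector spaces are finite dimensional, and a ring in a
subscript denotes extension of scalars. Filtrations are decreasing, separated
and exhaustive. We abbreviate $B^+=B_\dR^+$ and $B=B_\dR$.

\section{Preliminaries}\label{s.preliminaries}

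\subsection{Cartan subalgebras}\label{ss.cartan}

Let $U$ be a vector space over a field $k$ of characteristic zero. A
\emph{Cartan subalgebra} of $\End_k(U)$ is a commutative semisimple subalgebra
$E$ of dimension $\dim U$. Then $U$ is free of rank one over $E$, so $E$ is its
own commutant. The groups $E^\times$ are the maximal tori of $\GL(U)$ over $k$.

Every semisimple $s\in\End_k(U)$ lies in a Cartan subalgebra: write $U$ as a
direct sum of simple $k[s]$-modules $U_j$, and take $E=\prod_j k[s|_{U_j}]$.

\subsection{Period rings and Tate twists}

Fontaine's ring $B^+$ is a complete discrete valuation ring with residue field
$C$, uniformizer $t=\log[\epsilon]$ and fraction field $B$ \cite{fontaine}. We
fix the embedding $C_0\subseteq C$ throughout. It lifts naturally to $B^+$, and
Hensel's lemma extends the lift to $\Cbar\subseteq B^+$.

Suppose $C=\overline K^\wedge$ for a $p$-adic field $K$, and put
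$\Gamma=\Gal(\overline K/K)$. Then $\Gamma$ acts on the period rings, commuting
with Frobenius on $B_\crys$. It fixes $K\subseteq B^+$ and acts on $t$ by the
cyclotomic character, so $t^iB^+/t^{i+1}B^+$ is the Tate twist $C(i)$. Tate's
theorem \cite[\S3.3, Theorem 2]{tate} states that
\[ C(i)^\Gamma=0\qquad\text{for } i\neq0. \]
We say that a semilinear representation of $\Gamma$ over $C$ has \emph{weight
$i$} if it is a direct sum of copies of $C(i)$.

\begin{lemma}\label{lemma.tate}
Let $H=\bigoplus_i H_i$ with $H_i$ of weight $i$. Every $\Gamma$-stable
$C$-subspace $U\subseteq H$ equals $\bigoplus_i(U\cap H_i)$, and $U\cap H_i$ has
weight $i$. An equivariant $C$-linear map between representations of different
weights is zero.
\end{lemma}

\begin{proof}
The $C(i)$ are simple modules over the twisted group ring of $\Gamma$ over $C$,
and by Tate's theorem they are pairwise non-isomorphic. The assertions are
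therefore the usual properties of the isotypic decomposition of a semisimple
module.
\end{proof}

\subsection{The Fargues--Fontaine curve}\label{ss.curve}

An isocrystal is a vector space over $\Qpb=W(\overline{\mathbb F}_p)[1/p]$ with
a Frobenius-semilinear automorphism $\varphi$. We use the following facts about
the curve $X=X_C$ of \cite{FF}.

\begin{enumerate}
\item[(F1)] We have $H^0(X,\calO)=\Qp$, and $t$ cuts out a closed point $\infty$
with completed local ring $B^+$. There is an exact tensor functor
$W\mapsto\calE(W)$ from isocrystals to vector bundles. The sections of
$\calE(W)$ away from $\infty$ are $(W\otimes B_\crys)^{\varphi=1}$, and its
completed stalk at $\infty$ is $W_{B^+}$. These constructions are functorial in
$C$.
\item[(F2)] The functor $\calE$ is bijective on isomorphism classes, and the
semistable bundles of slope zero are the trivial bundles
\cite[Th\'eor\`eme 8.2.10]{FF}.
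\end{enumerate}

Given a vector bundle $\calE$ and a $B^+$-lattice
$\calL\subseteq\widehat{\calE}_\infty[1/t]$, the \emph{modification}
$\calE_\calL$ is the bundle that agrees with $\calE$ away from $\infty$ and has
completed stalk $\calL$ at $\infty$.

\section{Filtrations and lattices}\label{s.filtrations}

After recalling how filtrations give lattices, we prove the two properties of
the stabilizer $R$ described in the introduction. The curve plays no role in
this section.

\subsection{Analytic lattices}\label{ss.lattices}

Let $k\subseteq L\subseteq\Cbar$ be fields and let $U$ be a $k$-vector space. A
$B^+$-lattice $\calL\subseteq U_B$ has a \emph{trace filtration} on $U_C$, whose
$i$th step is the image of $t^i\calL\cap U_{B^+}$. The lattice is
\emph{$L$-analytic} if
\begin{equation}\label{eq.analytic}
\calL=\sum_i t^{-i}B^+\cdot F^iU_L
\end{equation}
for a filtration $F^\bullet$ of $U_L$. Equivalently,
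$\calL=\bigoplus_j t^{a_j}B^+u_j$ for a basis $(u_j)$ of $U_L$ and integers
$a_j$; here $F^iU_L$ is spanned by the $u_j$ with $-a_j\geq i$. Such a basis
shows that the trace filtration is $F^\bullet U_L\otimes_LC$.

\begin{lemma}\label{lemma.stable-lattice}
A lattice $\calL\subseteq U_B$ preserved by a Cartan subalgebra
$E\subseteq\End_k(U)$ is $\overline k$-analytic.
\end{lemma}

\begin{proof}
The primitive idempotents $\varepsilon_j$ of $E_{\overline k}$ split
$U_{\overline k}$ into lines $\overline k u_j$. They preserve $\calL$, because
$\overline k\subseteq B^+$. Thus $\calL=\bigoplus_j\varepsilon_j\calL$, and the
lattice $\varepsilon_j\calL\subseteq Bu_j$ has the form $t^{a_j}B^+u_j$.
\end{proof}

\subsection{Algebraic Hodge--Tate filtrations}

For the rest of \S\ref{s.filtrations}, let $K$ be a $p$-adic field,
$C=\overline K^\wedge$ and $\Gamma=\Gal(\overline K/K)$. Let $V$ be a
$\Qp$-vector space of dimension $n$ and let $\rho:\Gamma\to\GL(V)$ be a
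homomorphism; continuity will not be needed. An element $\sigma\in\Gamma$ acts
on $V_C$ and $V_B$ by $\rho(\sigma)\otimes\sigma$.

We call $V$ \emph{Hodge--Tate} if $V_C=\bigoplus_iH_i$ with $H_i$ of weight $i$.
In that case its Hodge--Tate filtration and the stabilizer of this filtration
are
\[ F^i=\bigoplus_{j\geq i}H_j,\qquad
R=\{f\in\End_{\Qp}(V): f(F^i)\subseteq F^i\text{ for all }i\}. \]

\begin{proposition}\label{prop.cartan}
If $V$ is Hodge--Tate and $F^\bullet$ is defined over $\overline K$, then $R$
contains a Cartan subalgebra of $\End_{\Qp}(V)$.
\end{proposition}

\begin{proof}
Replacing $K$ by a finite extension, we may assume that $F^\bullet$ is defined
over $K$. It is then preserved by both $\rho(\sigma)\otimes\sigma$ and
$1\otimes\sigma$, so $\rho(\Gamma)\subseteq R$. Hence $R_C$ is stable under the
action
\[ \sigma(f\otimes c)=\rho(\sigma)f\otimes\sigma(c) \]
of $\Gamma$ on $\End_{\Qp}(V)\otimes C$. Evaluation on a basis of $V$ identifies
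this representation with $V_C^{\oplus n}$. The weight $i$ component of an
element $f$ is therefore $e_i\circ f$, where $e_i$ is the projector of $V_C$
onto $H_i$. Since $1\in R_C$, Lemma~\ref{lemma.tate} gives $e_i\in R_C$.

For $r\in R_C$, let $\Delta(r)$ be the product of the pairwise resultants of the
characteristic polynomials of $r$ on the non-zero spaces $\gr^i_FV_C$. This
polynomial function on $R_C$ does not vanish at $\sum_i ie_i$. As $\Qp$ is
infinite, there is an $r\in R$ with $\Delta(r)\neq0$.

For each $i$, the eigenvalues of $r$ on $F^i$ are disjoint from those on
$V_C/F^i$. So $F^i$ is a sum of generalized eigenspaces of $r$ in $V_C$, that
is, of eigenspaces of its semisimple part $s\in\End_{\Qp}(V)$. Every
endomorphism of $V$ commuting with $s$ thus lies in $R$. In particular, $R$
contains any Cartan subalgebra that contains $s$.
\end{proof}

\subsection{The de Rham lattice}\label{ss.de-rham}

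Consider the following condition on $V$.
\begin{equation}\tag{$*$}\label{eq.star}
V_{B^+}=\bigoplus_{j=1}^n t^{a_j}B^+w_j
\quad\text{for some } w_j\in(V_B)^\Gamma \text{ and } a_j\in\mathbb Z.
\end{equation}
Given such a basis, put $\LdR=\bigoplus_jB^+w_j$. The image of $t^{a_j}w_j$ in
$V_C$ spans a copy of $C(a_j)$, so $V$ is Hodge--Tate. Moreover
\[ t^i\LdR\cap V_{B^+}=\bigoplus_j t^{\max(i,a_j)}B^+w_j, \]
so the Hodge--Tate filtration $F^\bullet$ is the trace filtration of $\LdR$.

If $\LdR$ is $\Cbar$-analytic, then $R$ preserves it by \eqref{eq.analytic}.
This is all that \cite[Theorem B]{HK} requires. In fact no algebraicity is
needed.

\begin{proposition}\label{prop.no-poles}
If $V$ satisfies \eqref{eq.star}, then $R$ preserves $\LdR$.
\end{proposition}

\begin{proof}
This time let $\Gamma$ act on endomorphisms by conjugation. Since $\Gamma$
preserves $F^\bullet$, it preserves $R$. Now
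\[ R_C\subseteq\bigoplus_{j\geq i}\Hom_C(H_i,H_j), \]
and $\Hom_C(H_i,H_j)$ has weight $j-i$. By Lemma~\ref{lemma.tate}, $R_C$ is a
sum of representations of non-negative weights.

The invariant basis $(w_j)$ identifies $\End_B(V_B)$ with $M_n(B)$, with
$\Gamma$ acting on the entries. Let $m\geq0$ be minimal such that
$R\subseteq t^{-m}M_n(B^+)$. If $m>0$, the map
\[ R\longrightarrow t^{-m}M_n(B^+)/t^{1-m}M_n(B^+)=C(-m)^{\oplus n^2} \]
is equivariant and non-zero. So is its $C$-linear extension to $R_C$, which
contradicts Lemma~\ref{lemma.tate}. Thus
$R\subseteq M_n(B^+)=\End_{B^+}(\LdR)$.
\end{proof}

\begin{example}
The Galois action cannot be dispensed with. Take the lattice in $B^2$ spanned by
$(1,0)$ and $(t^{-1},1)$, which appears in \cite[\S3.1]{HK}. The only proper
non-zero step of its trace filtration is the line $C\cdot(1,0)$. The projection
onto the first coordinate preserves this filtration but not the lattice.
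\end{example}

\section{Admissible pairs}\label{s.pairs}

We return to an arbitrary $C$. We need three standard facts about admissible
pairs, concerning their endomorphisms, their Galois actions, and the meaning of
CM.

\subsection{Definitions and endomorphisms}\label{ss.definitions}

\begin{definition}
An \emph{admissible pair} $M=(W,\Let)$ is an isocrystal $W$ together with a
lattice $\Let\subseteq W_B$ for which $\calE(W)_{\Let}$ is a trivial bundle.
Morphisms are the maps of isocrystals that respect the lattices. The
\emph{\'etale realization} of $M$ is
\begin{equation}\label{eq.V}
V=H^0(X,\calE(W)_{\Let})=(W\otimes B_\crys)^{\varphi=1}\cap\Let.
\end{equation}
\end{definition}

Thus $\calE(W)_{\Let}=V\otimes\calO$, which gives $V_B=W_B$ and $V_{B^+}=\Let$.
The \emph{de Rham lattice} is $\LdR=W_{B^+}\subseteq V_B$, and the
\emph{Hodge--Tate filtration} is its trace filtration on $V_C$. Analyticity of
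$\Let$ is measured against $W$, and that of $\LdR$ against $V$.

A morphism of pairs induces a map of trivial bundles, which is constant because
$H^0(X,\calO)=\Qp$. Its kernel and cokernel, with the induced lattices, are
therefore admissible and are computed on $V$. So admissible pairs form a
Tannakian category with fiber functor $M\mapsto V$ (cf.\ \cite{anschutz}). The
Tannakian group of $M$ is the group $G\subseteq\GL(V)$ of tensor automorphisms
of this functor on the subcategory $\langle M\rangle$ generated by $M$. In
particular $\End(M)=\End_G(V)$.

\begin{lemma}\label{lemma.isoclinic}
If $W$ is isoclinic, every $f\in\End_{\Qp}(V)$ that preserves $\LdR$ lies in
$\End(M)$.
\end{lemma}

\begin{proof}
Such an $f$ acts on $(V\otimes\calO)_{\LdR}=\calE(W)$. The isocrystal
$W^\vee\otimes W$ has slope zero, so it is trivial by the Dieudonn\'e--Manin
classification. Hence (F1) gives $\End(\calE(W))=\End(W,\varphi)$, and $f$ comes
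from an endomorphism of the isocrystal. This endomorphism preserves
$\Let=V_{B^+}$.
\end{proof}

\subsection{Galois representations}

Let $C'\subseteq C$ be the closure of $\Cbar$. It equals $\overline K^\wedge$
for every finite extension $K/C_0$.

\begin{lemma}\label{lemma.galois}
A $\Cbar$-analytic admissible pair over $C$ is the base change of a
$\Cbar$-analytic admissible pair over $C'$ with the same \'etale realization
$V$. Over $C'$, there is a finite extension $K/C_0$ and an action of
$\Gal(\overline K/K)$ on $V$ satisfying \eqref{eq.star}, with
$\bigoplus_jB^+w_j$ equal to the de Rham lattice.
\end{lemma}

\begin{proof}
Write $\Let=\bigoplus_jt^{a_j}B^+w_j$, where $(w_j)$ is a basis of $W_K$ and
$K/C_0$ is finite. The same formula defines a lattice $\calL'$ over
$B_\dR^+(C')$. By (F2), $\calE(W)_{\calL'}\cong\calE(D)$ on $X_{C'}$ for some
isocrystal $D$. Pulling back to $X_C$ gives $\calE(W)_{\Let}\cong\calE(D)$, so
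$D$ is trivial, again by (F2). Hence $(W,\calL')$ is admissible, and pullback
identifies the two spaces of global sections.

Now assume $C=C'$, and let $\Gal(\overline K/K)$ act on $W_B$ through $B$. It
fixes the $w_j$, so it preserves $\Let$, and it preserves $V$ by \eqref{eq.V}.
The identification $V_B=W_B$ is given by scalar multiplication, so it is
equivariant. Finally, $V_{B^+}=\Let$ is \eqref{eq.star}, and
$\bigoplus_jB^+w_j=W_{B^+}$.
\end{proof}

Under this base change, the de Rham lattice and the Hodge--Tate filtration
undergo extension of scalars, as the formulas of \S\ref{ss.de-rham} show. In
particular, neither the stabilizer of the filtration in $\End_{\Qp}(V)$ nor its
rationality over $\Cbar$ changes.

\subsection{Complex multiplication}

The next criterion is due to Ansch\"utz \cite{anschutz}. The argument for
connectedness is a variant of one in \cite[\S4.3]{HK}.

\begin{lemma}\label{lemma.cm}
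An admissible pair $M$ has CM if and only if $\End(M)$ contains a Cartan
subalgebra of $\End_{\Qp}(V)$.
\end{lemma}

\begin{proof}
By \S\ref{ss.cartan}, a Cartan subalgebra $E$ lies in $\End_G(V)$ if and only if
$G$ lies in the maximal torus $E^\times$. Every torus lies in a maximal one, and
a connected subgroup of a torus is a torus. It therefore suffices to show that
$G$ is always connected.

Let $N=(D,\calL)\in\langle M\rangle$ correspond to the regular representation of
the finite group scheme $\pi_0(G)$, of order $d$. Then
$N\otimes N\cong N^{\oplus d}$. Let $S\subseteq\mathbb Z$ be the set of
exponents of the elementary divisors of $\calL$ relative to $D_{B^+}$. It is
finite and non-empty, and $S+S=S$, so $S=\{0\}$. Thus $\calL=D_{B^+}$, and $D$
is trivial by admissibility and (F2). So $\pi_0(G)$ acts trivially on its
regular representation, and $d=1$.
\end{proof}

\section{Transcendence}\label{s.transcendence}

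\subsection{Proofs of Theorems \ref{main.pairs} and \ref{main.de-rham}}

\begin{proof}[Proof of Theorem \ref{main.pairs}]
Assume (1). By Lemma~\ref{lemma.cm}, $\End(M)$ contains a Cartan subalgebra $E$
of $\End_{\Qp}(V)$, and $E$ preserves both lattices. Since $E\otimes B$ acts
faithfully on $V_B=W_B$, the algebra $E\otimes\Qpb$ is a Cartan subalgebra of
$\End_{\Qpb}(W)$. Applying Lemma~\ref{lemma.stable-lattice} to $(W,\Let)$ and to
$(V,\LdR)$ gives (2). The implications
(2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate from \S\ref{ss.lattices}.

Assume (3) or (4). Since $M$ is basic, it is a direct sum of pairs with
isoclinic isocrystals. Either hypothesis passes to the summands: take the images
of the relevant filtrations under the projections, which are defined over $\Qpb$
on $W$ and over $\Qp$ on $V$. A direct sum of CM pairs has CM by
Lemma~\ref{lemma.cm}, so we may assume that $W$ is isoclinic.

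By Lemma~\ref{lemma.galois} and Proposition~\ref{prop.cartan}, some Cartan
subalgebra $E\subseteq\End_{\Qp}(V)$ preserves the Hodge--Tate filtration. It
then preserves $\LdR$: in case (3) by the formula \eqref{eq.analytic}, and in
case (4) by Proposition~\ref{prop.no-poles}. Hence $E\subseteq\End(M)$ by
Lemma~\ref{lemma.isoclinic}, and $M$ has CM by Lemma~\ref{lemma.cm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.de-rham}]
For a de Rham representation, $D_\dR(V)\otimes_KB\to V_B$ is an isomorphism of
filtered spaces \cite{fontaine}. A basis $(w_j)$ of $D_\dR(V)$ adapted to its
filtration therefore satisfies \eqref{eq.star}, and
$\LdR=D_\dR(V)\otimes_KB^+$. Now combine Propositions~\ref{prop.cartan}
and~\ref{prop.no-poles}.
\end{proof}

\subsection{Beyond the basic case}

The basic hypothesis served only to make Lemma~\ref{lemma.isoclinic} available.
It cannot be removed from Theorem~\ref{main.pairs}, because of elliptic curves
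with ordinary reduction \cite[\S6.3]{HK}. The two notions of algebraicity
nevertheless agree in general.

\begin{corollary}
Let $M$ be any $\Cbar$-analytic admissible pair. If its Hodge--Tate filtration
is defined over $\Cbar$, then its de Rham lattice is $\Qpbar$-analytic.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma.galois} and Propositions~\ref{prop.cartan}
and~\ref{prop.no-poles}, a Cartan subalgebra of $\End_{\Qp}(V)$ preserves
$\LdR$. Apply Lemma~\ref{lemma.stable-lattice}.
\end{proof}

Consequently, the theorem of \cite[\S6.3]{HK} on lifting the slope filtration of
a non-basic pair also holds with its hypothesis on the de Rham lattice replaced
by algebraicity of the Hodge--Tate filtration.

\end{document}
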